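\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definitionA}[theoremA]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title{Chaotic maps with small entropy on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40, 37B45; Secondary 37E25, 54F15}
\keywords{Peano continuum, totally regular continuum, free arc, exact Devaney chaos, specification property, topological entropy.}

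\begin{abstract}
\v Spitalsk\'y proved that totally regular continua carry exactly Devaney chaotic maps with finite entropy and specification. We find all Peano continua which carry such a map: those without free arcs, and those in which every nonempty open set contains uncountably many local separating points. On each of them, trees excepted, the entropy can be arbitrarily small. On the remaining Peano continua every exact map has infinite entropy. In contrast, every Peano continuum other than a tree carries mixing Devaney chaotic maps with arbitrarily small entropy. This settles a question of Baldwin and a conjecture of \v Spitalsk\'y.
\end{abstract}

\maketitle

\section{Introduction}

Consider a star with $n$ arms and a map which sends each arm onto the next one and folds the last arm over the first two. Such a map can be exact, with entropy tending to zero as $n\to\infty$. Now glue something to the star, say a disk or a dense set of short hairs. A transitive map must cover the new parts and bring them back, and it is not clear how much entropy this costs. We determine the cost for all Peano (that is, locally connected) continua.

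Our starting point is the work \cite{SpA} of \v Spitalsk\'y on \emph{totally regular} continua, those which have finite length in some metric. For such $X$ he constructed length-expanding Lipschitz surjections $\varphi:I\to X$ and $\psi:X\to I$, where $I=[0,1]$ \cite[Theorems~C and~D]{SpA}. Then $\psi\circ\varphi$ is exact with finite entropy, and its factor $\varphi\circ\psi$ is an exactly Devaney chaotic map of $X$ with finite entropy and specification \cite[Corollary~E]{SpA}.

He later made the entropy of exactly Devaney chaotic maps arbitrarily small when $X$ has a non-disconnecting free arc or arbitrarily large generalized stars \cite{SpB}, and when $X$ is a dendrite in which no subtree contains all free arcs \cite{SpC}. In \cite{SpB} he conjectured that this is possible on every totally regular continuum other than a tree. Baldwin \cite{Bal} had asked the same about transitive maps of dendrites. Trees must be excluded, since a transitive map of a tree with $n$ ends has entropy at least $(\log2)/n$ \cite{ABLM}. Karasov\'a and Vejnar \cite{KV}, extending \cite{AC}, found exactly Devaney chaotic maps on all Peano continua, with no bound on the entropy. Karasov\'a, Kowalewski and Oprocha \cite{KKO} asked for the infimum of the entropy on a given Peano continuum.

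A continuum is totally regular if and only if each of its non-degenerate subcontinua contains uncountably many of its local separating points (see \cite{SpA}). We weaken this condition. All continua below are non-degenerate.

\begin{definitionA}
A Peano continuum is \emph{almost totally regular} if each of its nonempty open subsets contains uncountably many local separating points.
\end{definitionA}

Such a continuum may be infinite-dimensional; attach a dense null sequence of hairs to the Hilbert cube. The first theorem says that this is exactly the class on which the factorization of \cite{SpA} exists, and that a suitable graph in place of $I$ makes the entropy small.

\begin{theoremA}\label{T:factor}
A Peano continuum $X$ is almost totally regular if and only if there are surjections $\varphi:I\to X$ and $\psi:X\to I$ such that $\psi\circ\varphi$ is exact with finite entropy. If such an $X$ is not a tree, then for every $\eta>0$ there are a graph $G$ and surjections $\varphi:G\to X$, $\psi:X\to G$ such that $\psi\circ\varphi$ is exact with entropy less than $\eta$.
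\end{theoremA}

Our main result is the final form of \cite[Corollary~E]{SpA} among Peano continua, as regards both the space and the infimum of the entropy on non-trees.

\begin{theoremA}\label{T:exact}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ admits an exact map with finite entropy;
\item[(b)] $X$ admits an exactly Devaney chaotic map with finite entropy and the specification property;
\item[(c)] $X$ has no free arc or is almost totally regular.
\end{enumerate}
If they hold and $X$ is not a tree, the entropy in \textup{(b)} can be arbitrarily small.
\end{theoremA}

This proves \v Spitalsk\'y's conjecture and answers Baldwin's question affirmatively. For mixing maps the obstruction disappears, which answers the question of \cite{KKO} for all non-trees.

\begin{theoremA}\label{T:mixing}
Every Peano continuum which is not a tree admits mixing Devaney chaotic maps with arbitrarily small entropy.
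\end{theoremA}

We also decide when the infimum zero is attained by a transitive map. The first dendrite with such a map was found in \cite{BFK}, and the ``only if'' part below is due to \cite{DSS}.

\begin{theoremA}\label{T:zero}
A Peano continuum admits a transitive map with zero entropy if and only if it is a circle or has no free arc. In the latter case the map can be mixing and uniquely ergodic.
\end{theoremA}

\begin{example}
On a disk there are exact maps with arbitrarily small entropy. Attach one arc to the disk at an end point. On the new space every exact map has infinite entropy, while mixing maps with arbitrarily small entropy still exist. If instead a dense null sequence of arcs is attached, exact maps with small entropy exist again.
\end{example}

Two limitations should be stated. We make no claim about Lipschitz constants, and we do not know whether the maps in Theorem~\ref{T:mixing} can have specification when condition (c) fails.

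Section~\ref{S:outline} outlines the proofs and Section~\ref{S:prelim} fixes the terminology. The obstruction is proved in Section~\ref{S:obstr}. Sections~\ref{S:graph}--\ref{S:mixed} contain three independent constructions, and Section~\ref{S:proofs} deduces the main results.

\section{Outline of the proofs}\label{S:outline}

\begin{itemize}
\item If an open set with few local separating points is mapped onto a free arc, almost all fibres are infinite. A random choice of preimages turns this into infinite entropy. The argument is in the spirit of the estimates for $m$-fold maps in \cite{BN}.
\item On an almost totally regular continuum we start from a slow Markov map of a circle, a star or a comb, and add to it infinitely many small folds which carry it through the rest of $X$. Each fold changes the transition matrix by a matrix of rank one. The factorization through a graph comes from \cite{AC,SpA}, and the use of stars and of combs with $2^r$ teeth from \cite{ABLM}.
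\item Without free arcs, $X$ can be perforated like a Sierpi\'nski carpet, and so can each hole. We move the holes according to a shift over a countable alphabet. All other points fall into a fixed point, as the arcs do in the dendrite maps of \cite{HM,BFK}.
\item If some open set has no free arc, we cover $X$ from small sets accumulating at a fixed point, and create transitivity by orbits which wait there for a long time. Modifying a map where it is locally constant is a device used in \cite{KV}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

All maps are continuous. A family of sets is \emph{null} if for each $\eps>0$ only finitely many members have diameter greater than $\eps$.

\subsection{Dynamics}
A map $f:X\to X$ is \emph{transitive} (\emph{mixing}) if for all nonempty open $U,U'$ we have $f^t(U)\cap U'\ne\emptyset$ for some (all large) $t\ge1$. It is \emph{totally transitive} if all its iterates are transitive, and \emph{exact} if every nonempty open set has an iterate equal to $X$. A transitive (exact) map with dense periodic points is \emph{(exactly) Devaney chaotic}.

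The map has the \emph{specification property} if for every $\eps>0$ there is $m$ as follows. Given points $x_1,\dots,x_k$, integers $0\le a_1\le b_1<\dots<a_k\le b_k$ with $a_{i+1}-b_i\ge m$, and $r\ge m+b_k-a_1$, some $x=f^r(x)$ satisfies $d(f^tx,f^tx_i)\le\eps$ for all $i$ and $a_i\le t\le b_i$. This implies that periodic points are dense. Exactness and specification pass to factors, and the topological entropy $h$ of a factor is not larger. We use the variational principle and the following results.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item[(a)] \textup{(Blokh; see \cite[Theorem~10.8]{HKO})} Mixing graph maps have the specification property.
\item[(b)] \textup{\cite{LM}} Entropy is lower semicontinuous on the space of selfmaps of a graph.
\item[(c)] \textup{\cite[Theorem~C]{DSS}} On a continuum with a free arc, other than a circle, transitive maps have positive entropy and dense periodic points, and totally transitive maps are mixing.
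\item[(d)] \textup{\cite{Gur}} On an irreducible countable Markov shift, the entropy of an invariant probability measure is at most the exponential growth rate of the number of loops at a fixed letter.
\end{enumerate}
\end{theorem}

\subsection{Peano continua}
We refer to \cite{Nad} for basic facts. Throughout, $X$ is a Peano continuum with a convex metric $d$ \cite{Bing}. Its connected open subsets are arcwise connected. A point $x$ is a \emph{local separating point} if $V\setminus\{x\}$ is disconnected for some connected open $V\ni x$. An arc is \emph{free} if it becomes open after its end points are removed. An arc with nonempty interior contains a free arc, so graphs are nowhere dense in any open set which contains no free arc.

A \emph{cell} is a Peano subcontinuum which is the closure of its interior. By Bing's theorem \cite{Bing}, $X$ has \emph{partitions} of arbitrarily small mesh, that is, finite covers by cells with disjoint interiors. If $X$ has no free arc, neither has any of its cells.

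Let $\Gamma\subseteq X$ be closed and let $N$ be a connected open set meeting $\Gamma$. Every component of $X\setminus\Gamma$ which meets $N$ has a boundary point in $N$. Hence a map $\psi$ on $\Gamma$ which is constant on the boundary of each such component extends continuously to $X$ \emph{by constants}, and
\begin{equation}\label{E:const}
\psi(N)=\psi(N\cap\Gamma).
\end{equation}

\subsection{Markov maps}
Let $G$ be a graph with a length metric and a finite vertex set $V$ cutting it into arcs, the \emph{edges}. A map $g:G\to G$ is \emph{Markov} if it sends each edge with constant speed along an edge path. Trivial paths are allowed only in Section~\ref{S:mixed}. We write $\bar e$ for the edge $e$ reversed.

Let $A(e,e')$ be the number of passages of the path of $e$ through $e'$, and let $\rho(A)$ be the spectral radius of this matrix. It is standard that $h(g)=\max\{0,\log\rho(A)\}$, and that $\rho(A)<\lambda$ if and only if $Aw<\lambda w$ for some positive vector $w$ of \emph{weights}.

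Points of $\bigcup_m g^{-m}(V)$ are \emph{pre-vertices}. Finitely many of them can be added to $V$, together with their orbits, and $g$ remains Markov. Pre-vertices are dense unless $g$ permutes some edges cyclically and homeomorphically. Indeed, if the iterates of an arc miss $V$, the fraction of an edge which they occupy never decreases, and it grows by a definite factor whenever that edge has a path of length at least two. We call $g$ \emph{primitive} if a power of $A$ is positive and $\rho(A)>1$. Primitive maps are exact.

Suppose that no path is trivial. A \emph{germ} is one of the finitely many directions at a point, and $g$ acts on germs. Call $\kappa:G\to G$ \emph{edgewise monotone} if it fixes $V$ and maps every edge monotonically onto itself. Since $g$ maps each edge of $g^{-1}(V)$ homeomorphically onto an edge of $V$, there is a map $\tilde\kappa$, edgewise monotone for $g^{-1}(V)$, with
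\begin{equation}\label{E:lift}
g\circ\tilde\kappa=\kappa\circ g.
\end{equation}
If $\kappa$ is a homeomorphism close to the identity, so is $\tilde\kappa$.

\section{The obstruction}\label{S:obstr}

\begin{proposition}\label{P:obstr}
Let $Y$ be a compact metric space with a free arc, let $\varphi:Y\to X$ be a surjection, and let $\psi:X\to Y$ be such that $g=\psi\circ\varphi$ is exact. If $X$ is not almost totally regular, then $h(g)=\infty$.
\end{proposition}

\begin{proof}
Let $U\subseteq X$ be a nonempty open set with only countably many local separating points. Let $K\subseteq Y$ be a free arc, identified with an interval, and let $J_1,J_2$ be disjoint subarcs of $K$. Choose $m$ with $g^m(J_1)=g^m(J_2)=g^m(\varphi^{-1}U)=Y$. Put $\phi=g^{m-1}\psi$ and $F=g^{2m}=\phi\circ(\varphi g^m)$. Then $\phi(U)=Y$ and $\varphi g^m(J_1)=X$. Fix $k\ge2$.

Let $Z\subseteq K$ consist of the end points of $K$, the $\phi$-images in $K$ of the local separating points in $U$, and the local extreme values of $\phi$ on the part of $U$ mapped into the open arc $K$. This set is countable. Let $y\in K\setminus Z$ and $x\in U\cap\phi^{-1}(y)$. Near $x$ the map $\phi$ takes values on both sides of $y$, so it sends neighborhoods of $x$ to neighborhoods of $y$. If $x$ were isolated in $\phi^{-1}(y)$, it would be a local separating point. Hence the fibre is infinite, and there are $k$ disjoint compact subsets of $X$ whose $\phi$-images contain a common open neighborhood $O_y$ of $y$. Pulling them back, we get $k$ disjoint compact subsets of $J_1$ whose $F$-images contain $O_y$.

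Enumerate $Z$ as $z_1,z_2,\dots$. Choose an open $O'_i\ni z_i$ such that none of the sets $F^j(O'_i)$, $0\le j\le i$, meets both $J_1$ and $J_2$. Cover $K$ by finitely many sets $O_y$ and by $O=O'_1\cup\dots\cup O'_r$. There is $\eps>0$, smaller than the distance from $J_1$ to $J_2$, such that every point of $K\setminus O$ has $k$ preimages under $F$ in $J_1$ which are more than $\eps$ apart. Designate such $k$ preimages, and for every point of $K$ designate also one preimage in each $J_i$.

Fix $y_0\in K$ and let $\omega_1,\omega_2,\dots\in\{1,2\}$ be fair coin tosses. If $\omega_{t+1}=1$ and $y_t\notin O$, choose $y_{t+1}$ uniformly among the $k$ preimages of $y_t$. Otherwise take the designated preimage in $J_{\omega_{t+1}}$. For $t>r$ the event $y_t\in O'_i$ determines $\omega_{t-i},\dots,\omega_t$, so
\[
\Pr(y_t\in O)\le\sum_{i\ge1}2^{-i-1}=\tfrac12 .
\]
The conditional Shannon entropy of $y_{t+1}$ given the past is therefore at least $\frac14\log k$. So $(y_1,\dots,y_t)$ takes at least $k^{(t-r-1)/4}$ values. Two of these sequences are more than $\eps$ apart at the first place where they differ, so their last terms form a $(t,\eps)$-separated set for $F$. Thus $h(F)\ge\frac14\log k$ for every $k$.
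\end{proof}

\section{Factorizations through graphs}\label{S:graph}

In this section $X$ is almost totally regular.

\subsection{Gates}
A \emph{gate} is an arc $E\subseteq X$ with end points $a,b$, together with a monotone map $u:E\to I$ such that $u^{-1}(0)=\{a\}$, $u^{-1}(1)=\{b\}$, and every component $W$ of $X\setminus E$ is either \emph{outer}, meaning $\partial W\subseteq\{a,b\}$, or \emph{inner}, meaning that $u(\partial W)$ is one point of $(0,1)$. The gate \emph{lies in} a set if $E$ and all inner components do. Free arcs are gates without inner components.

Let $T:I\to I$ be the tent map. Then $T\circ u$ extends by constants to a map $\beta:X\to I$, which vanishes on the outer components. If $E$ is on no simple closed curve, $u$ itself extends by constants. Indeed, the closure of an outer component is a Peano continuum, so it cannot contain both $a$ and $b$.

\begin{lemma}\label{L:gate}
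A gate lies in every nonempty open set $U$.
\end{lemma}

\begin{proof}
Use a countable base of connected open sets and a countable dense set. We find a connected open $N\subseteq U$ and two of its points which are separated in $N$ by each point of an uncountable set $S$. Join them by an arc $C\subseteq N$; then $S\subseteq C$. For a component $W$ of $N\setminus C$, let $H_W$ be the convex hull of $\partial W\cap C$ in $C$. Removing from $C$ all the open subarcs spanned by the $H_W$ leaves a closed set $S'\supseteq S$.

Only finitely many $W$ have $\overline W\not\subseteq N$, because each of them meets the boundary of a fixed compact neighborhood of $C$ in $N$. So there is a Cantor set $K\subseteq S'$ whose convex hull $E$ misses $H_W$ for all these $W$. The devil's staircase $u:C\to I$ of $K$ is constant on every $H_W$, so it extends to $N$ by constants. The open set $\{0<u<1\}$ consists of $E$ without its end points and of some sets $W$ with $\partial W\subseteq E$. These are inner components of $X\setminus E$, and all other components are outer.
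\end{proof}

\subsection{Slow maps}
An \emph{$n$-comb} consists of an arc, the spine, and of $n$ disjoint teeth attached at $n$ points of the spine, including its two ends.

\begin{lemma}\label{L:slow}
Let $\lambda>1$. For all large $n=2^r$, the circle with $n$ vertices, the $n$-star and the $n$-comb carry primitive Markov maps with $\rho(A)<\lambda$ for which all periodic germs at vertices have period at least $n$.
\end{lemma}

\begin{proof}
Fix $1<q<\lambda$. Let $e_1,\dots,e_n$ be the consecutive edges of the circle, or the arms of the star oriented outwards. Send $e_i$ to $e_{i+1}$ for $i<n$. Send $e_n$ to $e_1e_2\bar e_2$ on the circle and to $e_1\bar e_1e_2\bar e_2e_1$ on the star. The transition graphs are strongly connected and have cycles of lengths $n$ and $n-1$. The weights $w(e_i)=q^i$ satisfy $Aw<\lambda w$ for large $n$.

For the comb, label the roots of the teeth along the spine by the words of $\{0,1\}^r$ in lexicographic order. Let $\alpha$ add $1$ to the first digit, with carry to the right. Put $x_i=\alpha^{i-1}(0\dots0)$, so that $x_1$ and $x_n$ are the ends of the spine, and let $e_i$ be the tooth at $x_i$. Send each spine edge $[x,x']$ along the arc from $\alpha x$ to $\alpha x'$; for the edge ending at $x_n$, append $e_1\bar e_1$. Send $e_i$ to $e_{i+1}$ for $i<n$. Let the path of $e_n$ start at $x_1$, run through the spine and back with one detour $e_2\bar e_2$, and end with $e_1$. Every spine edge has an iterate covering the spine edge at $x_n$, so the map is primitive as before. All vertices have period $n$.

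A spine edge has \emph{depth} $j$ if its ends share exactly $j$ initial digits. Give it the weight $\eps^j$, where $\eps=(1-1/q)/2$. The arc from $\alpha x$ to $\alpha x'$ then lies in a block of words with a common prefix of length $j$. Such a block has at most $2^k$ edges of depth $j+k$, so its weight is less than $q\eps^j$. Put $w(e_i)=cq^i$, where $2cq=(\lambda-q)\eps^r$. Then $Aw<\lambda w$ holds at every edge except possibly $e_n$. There we need $2q+2cq^2+cq<\lambda cq^n$, which is true for large $r$ since $\eps^rq^{2^r}\to\infty$.
\end{proof}

\subsection{Stages}
Fix $\lambda>1$, an integer $n$ with $\lambda^n>5$, and a graph $G$ with vertex set $V_0$. Its edges are called \emph{main}. A \emph{stage} is a tuple $(\Gamma,\psi,\gamma,\tau,g)$ with the following properties.
\begin{enumerate}
\item[(S1)] $\Gamma\subseteq X$ is a graph, and $\psi:X\to G$ is constant on each component of $X\setminus\Gamma$.
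\item[(S2)] $\gamma:G\to\Gamma$ is onto and is injective on each of finitely many arcs covering $G$. The map $\tau:G\to G$ is edgewise monotone for $V_0$, and $\psi\gamma=g\tau$.
\item[(S3)] $g$ is a primitive Markov map for some $V\supseteq V_0$, with $h(g)<\log\lambda$. The set $P$ of periodic points in $V$ lies in $V_0$, and periodic germs at $P$ have period at least $n$.
\item[(S4)] For all but finitely many interior points $x$ of free arcs of $X$, the set $\gamma^{-1}(x)\cap\tau^{-1}(P)$ has at most two points and lies in one main edge.
\end{enumerate}

\begin{lemma}\label{L:start}
There is a stage with $G=I$ and $\lambda=6$. If $X$ is not a tree, then for every $\lambda>1$ there is a stage for suitable $n$ and $G$.
\end{lemma}

\begin{proof}
For the first claim take $n=1$, a gate $\Gamma=E$, a homeomorphism $\gamma:I\to E$ with $\gamma(0)=a$, and $\psi=\beta$, $\tau=u\gamma$, $g=T$.

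For the second, take a large $n$ and a map $g$ from Lemma~\ref{L:slow}. We find $\chi:G\to X$, injective on edges, and $\psi$ satisfying (S1) for $\Gamma=\chi(G)$, such that $\kappa=\psi\chi$ is edgewise monotone. Then $\gamma=\chi g$ and $\tau=\tilde\kappa$ satisfy (S2) by \eqref{E:lift}.

\emph{Case 1: $X$ is a dendrite.} It has infinitely many end points, so it contains an $n$-star or an $n$-comb $G$. Let $\chi$ be the inclusion and $\psi$ the first point retraction. Then $\tau$ is the identity, and (S4) is trivial.

\emph{Case 2: some gate $E$ is on a simple closed curve $\Gamma$.} Let $\psi:X\to G=\mathbb R/\mathbb Z$ be the extension of $u$ modulo $1$ by constants. It is monotone on $\Gamma$. Place the $n$ vertices at points which have a single preimage in $\Gamma$, and let $\chi:G\to\Gamma$ be a homeomorphism taking them to these preimages. Then $\tau^{-1}(P)=P$, and (S4) is trivial.

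\emph{Case 3: neither of the above.} Then $X$ has a simple closed curve containing no free arc, hence a nowhere dense arc $C$. Take disjoint connected open sets $N_1,\dots,N_n$ meeting $C$, and gates $(E_i,u_i)$ lying in $N_i\setminus C$. Let $S_i\subseteq N_i$ be an arc from $C$ to $E_i$ which meets them only at its ends. As $C$ is in an outer component, $S_i$ arrives at an end point of $E_i$, say $a_i$. Fix $c\in C$. Let $G$ be the union of the $n$ unit coordinate segments in $\mathbb R^n$, and let $\chi$ map the $i$-th arm onto the arc from $c$ to $b_i$ in $C\cup S_i\cup E_i$. Each $u_i$ extends by constants and vanishes on $\Gamma\setminus E_i$, so we can take $\psi=(u_1,\dots,u_n)$. The set $\tau^{-1}(P)$ consists of the tips and of one initial segment of each arm. These segments are mapped injectively by $\gamma$ onto the $n$ arcs from $c$ to the points $a_i$, which overlap only within $C$. This gives (S4).
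\end{proof}

A stage can be enlarged by \emph{attaching} a tree $\Theta\subseteq X$ with $\Theta\cap\Gamma=\{\gamma(s)\}$. Take a short arc starting at $s$ in a main edge. On its first half let the new $\gamma$ make a round trip through $\Theta$, passing each edge twice, while $\tau$ pauses. On its second half let both maps run through their old values on the whole arc. By (S1), $\psi$ is constant on $\Theta$, so we get a stage with the graph $\Gamma\cup\Theta$ and the same $\psi$ and $g$. The change of $\tau$ is arbitrarily small. Up to an arbitrarily small error, the change of $\gamma$ is at most the largest distance from $\gamma(s)$ to a point of $\Theta$.

The next lemma is the main step.

\begin{lemma}\label{L:fold}
Suppose that $\tau$ is constant on an arc $J$. Then there is a stage $(\Gamma',\psi',\gamma',\tau',g')$ with $\Gamma'\supseteq\Gamma$ and $V'\supseteq V$, whose four maps are arbitrarily close to the old ones, such that $\tau'$ is not constant on $J$ and $g'(e)\supseteq g(e)$ for every edge $e$ of $V$.
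\end{lemma}

\begin{proof}
\emph{Step 1: a gate.} Shrink $J$ so that it lies in a main edge and $\gamma$ maps it injectively into an edge of $\Gamma$. Take a small connected open $N$ with $\emptyset\ne N\cap\Gamma\subseteq\gamma(\Int J)$. By (S2) and \eqref{E:const}, $\psi$ has a constant value $v$ on $N$.

If $N\subseteq\Gamma$, let $E\subseteq N$ be a free arc which avoids the exceptional points of (S4) and the $\gamma$-images of $V_0$ and of the ends of the arcs in (S2). Otherwise take a gate $E$ lying in $N\setminus\Gamma$ and an arc in $N$ irreducible from $\Gamma$ to $E$. It ends at an end point of $E$. Attach the union of these two arcs, inserting the round trip inside $J$.

In both cases $E\subseteq\Gamma$ now, and $\beta$ vanishes on $\Gamma\setminus E$ and off $N$. The set $\gamma^{-1}(E)$ is a union of non-overlapping arcs $I_1,\dots,I_l$. Each lies in a main edge and is mapped homeomorphically onto $E$, and at least one lies in $J$. As $g^{-1}(v)$ is finite, each $\tau(I_j)$ is a point $z_j$, with $g(z_j)=v$.

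\emph{Step 2: new vertices.} Take a homeomorphism $\kappa$, edgewise monotone for $V$ and close to the identity, which sends $v$ to a pre-vertex. Replace $\psi$ by $\kappa\psi$ and $\tau$ by $\tilde\kappa\tau$. By \eqref{E:lift} this is a stage. So, enlarging $V$, we may assume that $v$ and all $z_j$ are vertices. This does not change $P$. Put $V_m=g^{-m}(V)$.

Orient the main edges. For $z\in V_0$ put $s_z=z$, and for other $z$ let $s_z$ be the first point of $\tau^{-1}(z)$. An edge $e=[z,z']$ of $V_m$ is then the $\tau$-image of $\hat e=[s_z,s_{z'}]$. Each $I_j$ lies in a single $\hat e$, where $e$ is an edge at $z_j$ whose germ $\xi_j$ at $z_j$ does not depend on $m$. For a germ $\xi$ let $k(\xi)$ be twice the number of $j$ with $\xi_j=\xi$.

\emph{Step 3: a direction at $v$.} If no $z_j$ is periodic, let $\zeta$ be any germ at $v$. Otherwise all periodic $z_j$ coincide, because $v$ has only one periodic preimage. By (S4), or by construction if $E$ was attached, there are at most two such $j$, and they give the same germ $\xi$. Put $\zeta=g(\xi)$. If the orbit of $v$ contains $z_j$, then $z_j$ is periodic. So $k(g^t\zeta)\neq0$ only if $g^t\zeta=\xi$, and then $t+1$ is a multiple of the period of $\xi$. Hence in both cases
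\begin{equation}\label{E:sum}
\sum_{t\ge0}\lambda^{-t-1}k(g^t\zeta)\le\frac4{\lambda^n-1}<1 .
\end{equation}

\emph{Step 4: the new maps.} Let $m$ be large, let $e_\zeta$ be the edge of $V'=V_m$ with germ $\zeta$, and let $\iota:I\to e_\zeta$ be a homeomorphism with $\iota(0)=v$. Put $\psi'=\iota\beta$ on $N$ and $\psi'=\psi$ elsewhere. Keep the current $\Gamma$ and $\gamma$. Clearly (S1) holds.

For an edge $e$ of $V_m$ let $k(e)$ be the sum of $k$ over its two end germs. On $\hat e$ the map $\psi'\gamma$ follows, with pauses, the old path of $e$, preceded or followed by $k(e)$ passages through $e_\zeta$ in total. Let $g'$ send $e$ along this new path with constant speed. Let $\tau':\hat e\to e$ be the monotone map with $\psi'\gamma=g'\tau'$. Then (S2) holds, $g'(e)\supseteq g(e)$, and $\tau'$ is not constant on any $I_j$. The changes of $\psi$, $\tau$ and $g$ tend to zero as $m\to\infty$.

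Since $\tau'^{-1}(P)\subseteq\tau^{-1}(P)$, (S4) persists. We have $g'=g$ on $V_m$, and the choice of $\zeta$ preserves the action on germs at $P$. If $A$ is the matrix of $g$ for $V_m$, the matrix $A'$ of $g'$ is given by
\[
A'w=Aw+w(e_\zeta)\,k .
\]
In particular $g'$ is primitive.

\emph{Step 5: entropy.} The map $g^t$ is injective on each edge of $V_t$. So the entries of $A^t$ are at most the number of these edges, which is $O(\lambda_1^t)$ for some $\lambda_1<\lambda$, independently of $m$. For fixed $t$ and large $m$, the map $g^t$ sends $e_\zeta$ injectively onto a short arc with germ $g^t\zeta$ which contains no $z_j$ except possibly its initial point. Then $(A^tk)(e_\zeta)=k(g^t\zeta)$. By \eqref{E:sum} and dominated convergence, for large $m$ and then small $\eps>0$ the positive vector
\[
w=\sum_{t\ge0}\lambda^{-t-1}A^t(k+\eps\mathbf 1)
\]
has $w(e_\zeta)<1$. Therefore $A'w=\lambda w-k-\eps\mathbf 1+w(e_\zeta)k<\lambda w$, and (S3) holds.
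\end{proof}

\subsection{The limit}

\begin{proposition}\label{P:graph}
If a stage exists, there are surjections $\varphi:G\to X$ and $\psi:X\to G$ such that $\psi\circ\varphi$ is exact with entropy at most $\log\lambda$.
\end{proposition}

\begin{proof}
Choose arcs $J_1,J_2,\dots$ so that every arc in $G$ contains one of them. We construct stages indexed by $i$, in which $\Gamma_i$ is $2^{-i}$-dense, $\tau_i$ is not constant on $J_i$, and the vertex set $V^{(i)}\supseteq V^{(i-1)}$ has mesh less than $2^{-i}$.

To pass from $i-1$ to $i$, take a finite $2^{-i}$-dense set. From each of its points in turn, follow a shortest path to $\Gamma_{i-1}$ until it meets the graph built so far. By induction, every added point is joined to $\Gamma_{i-1}$, within the added arcs, by an arc whose length is its distance from $\Gamma_{i-1}$. So we have added finitely many trees with distinct roots, each within $2^{-i+1}$ of its root if $i\ge2$. Attach them, apply Lemma~\ref{L:fold} to $J_i$ if necessary, and refine the vertex set.

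We can keep the changes of all four maps summable, and the total change of $\tau$ after step $i$ below $\frac13\diam\tau_i(J_i)$. The limits satisfy $\psi\gamma=g\tau$. The map $\gamma$ is onto, and $\tau$ is a homeomorphism, being edgewise monotone and constant on no arc. Put $\varphi=\gamma\tau^{-1}$, so that $\psi\varphi=g$.

For every edge $e$ of $V^{(i)}$ and $j\ge i$ we have $g_j(e)\supseteq g_i(e)$, hence $g(e)\supseteq g_i(e)$. As $g_i(e)$ is a union of such edges, $g^t(e)\supseteq g_i^t(e)=G$ for large $t$. So $g$ is exact and $\psi$ is onto. Finally, $h(g)\le\log\lambda$ by Theorem~\ref{T:known}(b).
\end{proof}

\section{Continua without free arcs}\label{S:nofree}

In this section $X$ has no free arc.

\subsection{Perforations}

\begin{lemma}\label{L:holes}
Let $Q$ be a Peano continuum without free arcs, let $Z\neq\emptyset$ be closed and nowhere dense in $Q$, and let $\eps>0$. There is a null sequence of disjoint cells $Q_j\subseteq Q\setminus Z$, of diameters less than $\eps$, such that $R=Q\setminus\bigcup_j\Int Q_j$ is a Peano continuum and every neighborhood of a point of $R$ contains infinitely many $Q_j$.
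\end{lemma}

\begin{proof}
We first make one hole. Let $P$ be a Peano continuum without free arcs and let $E\ne\emptyset$ be closed and nowhere dense in $P$. The members of a fine partition which meet $E$, joined by finitely many arcs, form a proper subcontinuum $E'\supseteq E$. Take another partition, with some member disjoint from $E'$. In its intersection graph the members meeting $E'$ span a connected subgraph. Let $C$ be a member farthest from this subgraph. Then $C$ misses $E$, and the other members have a connected union. This union is the cell $P\setminus\Int C$.

Now let $\PP_1$ be a partition of $Q$ of mesh less than $\eps$. Given a finite family $\PP_n$ of cells with disjoint interiors, make a hole $C_P$ in each $P\in\PP_n$, avoiding $E=(Z\cap P)\cup\partial P$. Partition each $P\setminus\Int C_P$ with mesh less than $1/n$ to obtain $\PP_{n+1}$. The holes are the cells $Q_j$. They are disjoint because $C_P\subseteq\Int P$.

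Making a hole leaves a member connected and does not alter its intersections with other members. Hence $P\cap\bigcup\PP_m$ is connected for $P\in\PP_n$ and $m\ge n$, and so is $P\cap R$. Thus $R$ is connected and is a finite union of arbitrarily small connected sets, so it is a Peano continuum. Each point of $R$ lies in a member of every $\PP_n$, and that member contains a hole.
\end{proof}

\begin{lemma}\label{L:param}
In the setting of Lemma~\ref{L:holes} the following hold.
\begin{enumerate}
\item[(a)] For every $y\in Z$ there are a path $\varphi:I\to R$ with $\varphi(0)=y$ and distinct points $t_j$, dense in $(0,1)$, with $\varphi(t_j)\in\partial Q_j$.
\item[(b)] For every countable dense set $D\subseteq(0,s)$ there is a map $u:Q\to[0,s]$, zero on $Z$ and constant on each $Q_j$, which induces a bijection of the cells $Q_j$ onto $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with a loop at $y$ which fills $R$. Inside the $n$-th rational interval take a subinterval which has a very small image and contains no end point of the earlier intervals. Change the loop there so that it also fills an adjacent cell of $R$ of diameter less than $2^{-n}$. The images of the earlier intervals do not decrease. So in the uniform limit $\varphi$ the image of every interval has interior in $R$, and therefore meets infinitely many $\partial Q_j$. Choose a $t_j$ in each rational interval, with distinct indices $j$, and choose the remaining $t_j$ arbitrarily.

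(b) Collapse $Z$ and each $Q_j$ to points $z$ and $q_j$. Since the family is null, the quotient is a metrizable continuum, in which the $q_j$ are dense. Fix a further point $z'$ of it. By Baire's theorem there is a map of the quotient to $I$ which sends $z$ to $0$ and $z'$ to $1$, and is injective on $\{z,z',q_1,q_2,\dots\}$. The values at the $q_j$ are dense in $(0,1)$. By Cantor's theorem on countable dense orders, an increasing homeomorphism $I\to[0,s]$ carries them onto $D$.
\end{proof}

\subsection{Realization of shifts}
Fix $M\ge1$. Our letters are $c_n$ $(n\ge0)$ and $b_n$ $(n\ge M)$, and the subscript is the \emph{level} $\ell$ of the letter. Fix $p\in X$. Apply Lemmas~\ref{L:holes} and~\ref{L:param}(a) to $Q_\emptyset=X$ with $Z=\{p\}$ and $\eps=1/2$. We get cells $Q_j$, a remainder $R_\emptyset$, a path $\varphi_\emptyset$ and parameters $t_j$. Index the cells by the letters so that $t_{c_n}$ decreases to $0$.

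Put $s_0=1$ and $s_n=\min\{1,2t_{c_{n-1}}\}$ for $n\ge1$. A letter $i$ of level $n$ may be followed by the letters of
\[
N(i)=\{c_{n-1}\}\cup\{j:\ \ell(j)\ge n+M,\ t_j<s_n\},
\]
where $c_{-1}$ is omitted. Note that $c_m\in N(i)$ for all $m\ge n+M$, and that each letter has only finitely many predecessors. Words obeying this rule are \emph{admissible}.

A \emph{language} is a set $\LL$ of admissible words which contains all letters, is closed under taking subwords, and is such that $\FF(w)=\{j:wj\in\LL\}$ is cofinite in $N(i)$ whenever $w\in\LL$ ends with $i$. Let $\Omega$ be the set of one-sided sequences whose subwords are in $\LL$, and let $\sigma$ be the shift.

\begin{lemma}\label{L:real}
For every language there are a map $f:X\to X$ fixing $p$ and a null family of cells $Q_w$, $w\in\LL$, with the following properties.
\begin{enumerate}
\item[(a)] The cells $Q_{wj}$, $j\in\FF(w)$, are disjoint subsets of $Q_w$, and every nonempty open set contains some $Q_w$.
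\item[(b)] $f(Q_{iw})\subseteq Q_w$, and $f(Q_i)\to\{p\}$ as $\ell(i)\to\infty$.
\item[(c)] The formula $\{\pi(\omega)\}=\bigcap_kQ_{\omega_0\dots\omega_k}$ defines a continuous injection $\pi:\Omega\to X$ with dense image, and $f\pi=\pi\sigma$. Every point outside $\pi(\Omega)$ is eventually mapped to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w'$ for $w$ without its first letter. By induction on the length $|w|$ we define paths $\varphi_w$, parameters $t_{wj}$ and points $y_{wj}=\varphi_w(t_{wj})\in\partial Q_{wj}$. This has been done for the empty word, and we put $y_\emptyset=p$.

Given $Q_w$ with $w\neq\emptyset$, apply Lemma~\ref{L:holes} with $Z=\partial Q_w$ and $\eps=2^{-|w|-1}$. Call the remainder $R_w$. The set $\{t_{w'j}:j\in\FF(w)\}$ is a dense subset of $(0,s)$, where $s=s_{\ell(w)}$ if $|w|=1$ and $s=1$ otherwise. By Lemma~\ref{L:param}(b) we can index the holes as $Q_{wj}$, $j\in\FF(w)$, and find $u_w:Q_w\to[0,s]$ with $u_w(\partial Q_w)=0$ and $u_w(Q_{wj})=t_{w'j}$. The map $\theta_w=\varphi_{w'}u_w:Q_w\to R_{w'}$ satisfies
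\[
\theta_w(\partial Q_w)=y_{w'},\qquad \theta_w(Q_{wj})=y_{w'j}.
\]
Finally, Lemma~\ref{L:param}(a) provides $\varphi_w$, starting at $y_w$, and the $t_{wj}$. The resulting family of cells is null, and (a) holds since every $R_w$ is nowhere dense.

Let $f_0\equiv p$. Obtain $f_k$ from $f_{k-1}$ by using $\theta_w$ on each $Q_w$ with $|w|=k$. On such a cell $f_{k-1}$ is the constant $y_{w'}$, so the definitions agree on its boundary. The sets $\theta_w(Q_w)$ with $|w|=k$ form a null family. For $k=1$ this holds because $s_n\to0$. For $k\ge2$ they lie in the cells $Q_{w'}$, and each $w'$ arises finitely often. So $f_k$ is continuous, and $d(f_k,f_{k-1})\le2^{-k+1}$ for $k\ge2$. Let $f=\lim f_k$.

Clearly $f(Q_w)\subseteq Q_{w'}$. For a letter $i$ of level $n$, the set $f(Q_i)$ lies in the union of $\varphi_\emptyset([0,s_n])$ and of cells $Q_j$ which meet this set and have level at least $n-1$. This gives (b). Moreover $f(R_w)\subseteq R_{w'}$ and $f(R_\emptyset)=\{p\}$. A point outside $\pi(\Omega)$ lies in some $R_w$, so (c) follows.
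\end{proof}

By (c), every ergodic measure of $f$ other than $\delta_p$ is isomorphic to an invariant probability measure on $\Omega$.

\subsection{Two languages}

\begin{proposition}\label{P:nofree}
For every $\lambda>1$, $X$ admits an exact map with the specification property and entropy at most $\log\lambda$.
\end{proposition}

\begin{proof}
Take $1<q<\lambda$ and $M$ with $q+2q^{-M}/(1-q^{-1})\le\lambda$. Let $\LL$ consist of all admissible words, and let $f$ be given by Lemma~\ref{L:real}. We have
\[
\sum_{j\in N(i)}q^{-\ell(j)}\le\lambda q^{-\ell(i)},
\]
so there are at most $\lambda^t$ loops of length $t$ at any letter. Every letter leads to $c_0$ by descending one level at a time. Further,
\begin{equation}\label{E:reach}
\text{$c_0$ leads to every letter in exactly $t$ steps, for each $t\ge M+2$.}
\end{equation}
To reach $c_n$, jump to $c_{n+t-1}$ and descend. To reach $b_n$, jump to $c_{t-2}$, descend to $c_0$ and jump again. Theorem~\ref{T:known}(d) now gives $h(f)\le\log\lambda$.

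Every nonempty open set contains a cell $Q_w$ with $w$ ending in $c_0$. By \eqref{E:reach}, an iterate of this cell contains $\pi(\Omega)$. Being compact, it equals $X$. So $f$ is exact.

For specification, fix $\eps>0$. We claim that there is $m$ such that, for all $\omega\in\Omega$ and $n\ge0$, some word $v\in\LL$ of length at most $n+m$ ends with $c_0$ and satisfies
\begin{equation}\label{E:shadow}
d(f^tx,f^t\pi(\omega))\le3\eps\qquad(x\in Q_v,\ 0\le t\le n).
\end{equation}
This suffices. Indeed, any orbit segment is approximated by one from $\pi(\Omega)$, and by \eqref{E:reach} the corresponding words can be joined into a periodic sequence whenever the gaps are at least $m+M+2$.

Call a word \emph{big} if its cell has diameter greater than $\eps$. There are finitely many big words; let $L$ bound their lengths. Choose $D$ such that no letter $j$ of level at least $D$ ends a big word, and $f(Q_j)$ is within $\eps$ of $p$ for all such $j$. Call these letters \emph{high} and the others \emph{low}. Let $\mathcal W$ consist of the empty word, the big words and the low letters. Split $X$ into finitely many sets of diameter at most $\eps$. The \emph{type} of a high letter $j$ records, for each $w\in\mathcal W$, whether $wj\in\LL$ and, if so, which of these sets contains $y_{wj}$. There are finitely many types. Fix a representative of each.

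Let $k\le n+L$ be the last index with $\omega_k$ low, or $k=-1$ if there is none. If $k=n+L$, let $v$ be $\omega_0\dots\omega_k$ followed by the descent to $c_0$. At each time $t\le n$ both orbits are in a common cell which is not big.

Otherwise let $j$ represent the type of $\omega_{k+1}$, and put
\[
v=\omega_0\dots\omega_k\,j\,c_rc_{r-1}\dots c_0,\qquad r=\ell(j)+M+D+\max\{n-k,0\}.
\]
This word is admissible, and $|v|-n$ is bounded. At a time $t\le k+1$ the two orbits lie in $Q_{wj}$ and $Q_{w\omega_{k+1}}$, where $w=\omega_t\dots\omega_k$. If $w\notin\mathcal W$, the cell $Q_w$ is not big. If $w\in\mathcal W$, we use the equality of types. Either way \eqref{E:shadow} holds. For $k+2\le t\le n$ both letters at the place $t-1$ are high, so both orbits are within $\eps$ of $p$.
\end{proof}

\begin{proposition}\label{P:zero}
$X$ admits a mixing map whose only invariant probability measure is $\delta_p$.
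\end{proposition}

\begin{proof}
Take $M=1$. A place in an admissible word is a \emph{jump} if it carries a letter $b_n$, or if its level exceeds the level at the preceding place. Let $\LL$ consist of the admissible words in which, for every letter $j$ and every $t$, any $t$ consecutive places include at most $\sqrt t$ jumps carrying $j$. This is a language, since a letter not yet used never violates the condition.

Given $v,w\in\LL$, choose $k$ so that $c_kw$ is admissible and has the same jumps as $w$. Take $k=0$ if $w$ starts with some $b_n$, and $k=n+1$ if it starts with $c_n$. Then $v\,c_m\dots c_k\,w\in\LL$ for all large $m$, because the only new jump carries a new letter and $v$ is far from $w$. So the map from Lemma~\ref{L:real} is mixing.

Jumps carrying a given letter have frequency zero. Under an invariant probability measure on $\Omega$ the level would therefore almost surely decrease at every step, which is impossible.
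\end{proof}

\section{Continua with an open set containing no free arc}\label{S:mixed}

In this section $O\subseteq X$ is an open set containing no free arc, $p\in O$, and $\lambda>1$.

\subsection{Schemes}
A \emph{scheme} consists of the following data.
\begin{enumerate}
\item[(T1)] A graph $\Gamma\subseteq X$ containing $p$, and a map $f:X\to\Gamma$ equal to $p$ near $p$. The map $f|_\Gamma$ is Markov for some length metric and vertex set, trivial paths being allowed. It has entropy less than $\log\lambda$, and every vertex is eventually mapped to $p$.
\item[(T2)] Disjoint closed sets $B_1,B_2,\dots\subseteq O\setminus\Gamma$ with nonempty interiors (the \emph{sources}), and Peano continua $X_1,X_2,\dots$ covering $X\setminus\{p\}$. Both sequences converge to $p$, the set $f(B_j)$ is one point of $X_j$, and $X_j\cap B_i=\emptyset$ for $i\ge j$.
\end{enumerate}
Pre-vertices are dense in $\Gamma$, as $p$ is the only periodic vertex. To a scheme we associate the closed relation
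\[
F=\operatorname{graph}(f)\cup\bigcup_jB_j\times X_j\subseteq X\times X .
\]

Schemes exist. Take an arc $\Gamma\ni p$ and $f\equiv p$. Cover $X\setminus\{p\}$ by cells which miss $p$ and converge to it, and join each to $p$ by a shortest arc to get $X_j$. The set $\Gamma\cup X_1\cup\dots\cup X_j$ is nowhere dense near $p$, so the $B_j$ can be chosen one after another.

\begin{lemma}\label{L:usc}
For every finite open cover $\mathcal U$ of $X$, the relation $F$ has a neighborhood $\NN$ such that $h(f',\mathcal U)<\log\lambda$ for every map $f'$ with graph in $\NN$.
\end{lemma}

\begin{proof}
Consider the shift on the compact space of $F$-chains, that is, of sequences $(x_t)_{t\ge0}$ with $(x_t,x_{t+1})\in F$. While a chain stays in the sources, their indices strictly decrease. Once it leaves them, it enters $\Gamma$ and follows $f$. So all invariant measures live on the orbits in $\Gamma$, and the shift has entropy less than $\log\lambda$. Hence for some $t$ fewer than $\lambda^t$ products of members of $\mathcal U$ cover all $F$-chains of length $t$. By compactness they cover all $\NN$-chains of length $t$, if $\NN$ is small.
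\end{proof}

\subsection{Modifications}
We use two standard facts. First, graphs are absolute neighborhood retracts, so Borsuk's homotopy extension theorem applies in the following form. Let $f:X\to\Gamma$, and deform $f|_\Gamma$ by a homotopy with tracks of diameter less than $\delta$ which is stationary off a compact set $C$. Then the deformed map has an extension $X\to\Gamma$ which is $\delta$-close to $f$ and equals $f$ off any given neighborhood of $C$. We always have $C\subseteq\Gamma\setminus\{p\}$, so $f$ is left unchanged near $p$ and on the sources.

Second, if $N$ is connected and open, a point of $\Gamma\cap N$ can be joined to any point of $N$ by an arc in $\Gamma'\cap N$, for some graph $\Gamma'\supseteq\Gamma$. Indeed, an arc in $N$ between the two points meets only finitely many components of $\Gamma\cap N$, and it is enough to add finitely many of its subarcs. Consequently every path starting in $\Gamma$ can be approximated by a path in a larger graph, keeping its values at finitely many prescribed times.

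\begin{lemma}\label{L:modify}
Let a scheme and $\delta>0$ be given. In each of the following cases there is a scheme, with map $f'$, whose relation lies in the $\delta$-neighborhood of $F$.
\begin{enumerate}
\item[(a)] Its graph is any given graph $\Gamma'\supseteq\Gamma$, any given finite subset of $\Gamma'$ consists of vertices, and $d(f,f')<\delta$. The sources are only shrunk, and the $X_j$ are kept.
\item[(b)] A given pair $(B_j,X_j)$ is replaced by finitely many pairs of subsets, the new continua having diameters less than $\delta$. The map $f'$ takes a given value $y\in X_j$ on $B_j$, and is $\delta$-close to $f$ off $B_j$. The other sources are only shrunk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Gamma'$ is nowhere dense in $O$, we can shrink the sources off it. Conjugate $f|_\Gamma$ by a homeomorphism close to the identity and fixing the vertices, so that the given points in $\Gamma$, and the points where new edges are attached, become pre-vertices. Subdivide the new edges finely, including the remaining given points. Send each new vertex to a pre-vertex of $\Gamma$ near its $f$-image, and to $p$ if that image is $p$. Send each new edge along a short arc or a trivial path. The resulting Markov map sends $\Gamma'$ into $\Gamma$, so the entropy is unchanged. It is close to $f|_{\Gamma'}$ and equals $p$ near $p$. Extend it to $X$.

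(b) Write $X_j$ as a union of small Peano continua $X_{j,1},\dots,X_{j,r}$. Choose $y_l\in X_{j,l}$, one of them being $y$. Approximate a path in $X_j$ from $f(B_j)$ through these points by a path $\alpha:I\to\Gamma'$ with $\alpha(0)=f(B_j)$ and $\alpha(l/r)=y_l$. Apply (a). Inside the interior of the shrunk source choose disjoint closed sets $B_{j,l}$ with nonempty interiors. Take a map $u$ of this source to $I$ which is zero on its boundary and equals $l/r$ on $B_{j,l}$, and redefine $f$ there as $\alpha u$. List the pairs $(B_{j,l},X_{j,l})$ in place of $(B_j,X_j)$.
\end{proof}

\begin{lemma}\label{L:connect}
Let a scheme, $\delta>0$, $k\ge1$ and nonempty open sets $U,U'$ be given. There is a scheme, with relation in the $\delta$-neighborhood of $F$ and with all $\diam X_j<\delta$, in which some point of $\Gamma\cap U$ is mapped into $U'$ at a positive time divisible by $k$.
\end{lemma}

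\begin{proof}
We make finitely many modifications, each as small as we wish, and keep the notation. By Lemma~\ref{L:modify}(b) we may assume that all $\diam X_j<\delta$. We may also assume $p\notin U\cup U'$. Let $N$ be a small connected open neighborhood of $p$.

\emph{Step 1: from $N$ to $U'$.} A point $y_0\in U'$ lies in some $X_{j_1}$. Lemma~\ref{L:modify}(b) gives $y_1\in B_{j_1}$ with $f(y_1)=y_0$. By (T2), $y_1\in X_{j_2}$ for some $j_2>j_1$, where the indices refer to the list at the start of this step. Repeat. Each modification is arbitrarily small off the next source, which the orbit segment already constructed avoids. So we can keep $f^i(y_i)\in U'$. Since $y_i\to p$, we obtain $y\in N$ and $s$ with $f^s(y)\in U'$. By Lemma~\ref{L:modify}(a) we may assume that $y$ and some $x_0\in U$ are vertices, and that an edge path in $N$ joins $y$ to $p$.

To \emph{redirect} a vertex $v$ along an edge path from $v'$ to its image means to send $v$ to $v'$, and to put this path in front of the paths of all edges issuing from $v$. This is a homotopy, with short tracks if the path and the images of these edges are small.

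\emph{Step 2: a fresh orbit from $U$.} Let $x_0,\dots,x_r,x_{r+1}=p$ be the orbit of $x_0$ up to its arrival at $p$. Choose small disjoint connected neighborhoods $S_i$ of $x_i$ in $\Gamma$ with $S_0\subseteq U$, $f(S_i)\subseteq S_{i+1}$ for $i\le r$, $S_{r+1}\subseteq N$ and $f(S_{r+1})=\{p\}$. For $i\le r$ choose a pre-vertex $x_i'\in\Int_\Gamma S_i$ outside the finite orbit of $y$. Refine the vertex set so that the $x'_i$ are vertices whose edges lie in $S_i$, and some edge $e_0$ at $p$ lies in $S_{r+1}\cap O\cap\Int f^{-1}(p)$.

For $i<r$ redirect $x_i'$ to $x_{i+1}'$ along a path in $S_{i+1}$. The new map agrees with $f|_\Gamma$ off $\bigcup S_i$, and both maps send this union to $p$ in $r+2$ steps. So they have the same invariant measures and the same entropy. Let $w$ be weights with $Aw<\lambda w$ for the new matrix $A$.

\emph{Step 3: a delay.} As $e_0$ is nowhere dense in $X$, we can attach $m$ disjoint short arcs $E_1,\dots,E_m\subseteq N\cap f^{-1}(p)$ at interior points of $e_0$. Let $v_1,\dots,v_m$ be their tips. Shrink the sources off these arcs. Now redirect
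\begin{itemize}
\item $v_1$ to $y$, along the path from Step 1;
\item $v_{i+1}$ to $v_i$, along $E_i$ and a part of $e_0$;
\item $x_r'$ to $v_m$, along $E_m$ and a path in $S_{r+1}$.
\end{itemize}
The orbit of $y$ is unchanged, and every redirected vertex is eventually mapped to $y$. So all vertices still reach $p$. The point $x_0'\in U$ is mapped into $U'$ at the time $r+m+1+s$.

The edges in $S_{r+1}$ remain collapsed, so they can be deleted from the matrix without changing its spectral radius. Keep $w$ on the other old edges and put $w(E_i)=cq^{-i}$. Here $1<q<\lambda$, and $c$ exceeds the weight of the path from $y$ to $p$. The strict inequality $Aw<\lambda w$ then holds at all $E_i$. Among the old edges only those at $x_r'$ are affected, and their paths gain the weight $cq^{-m}$. So it holds everywhere for large $m$. Choose such an $m$ with $r+m+1+s$ divisible by $k$, and extend the map to $X$.
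\end{proof}

\subsection{The limit}

\begin{proposition}\label{P:mixed}
$X$ admits a totally transitive map with entropy at most $\log\lambda$.
\end{proposition}

\begin{proof}
Enumerate all triples $(U_i,U_i',k_i)$ consisting of two sets from a countable base and a positive integer. Take finite open covers $\mathcal U_i$ with meshes tending to zero. We choose inductively relations $F_i$ of schemes, and decreasing closed neighborhoods $\NN_i$ of them.

Lemma~\ref{L:connect}, applied to the $i$-th triple with $\delta<1/i$ small, gives $F_i\subseteq\Int\NN_{i-1}$. Choose $\NN_i$ so small that Lemma~\ref{L:usc} holds for $\mathcal U_i$, and all vertical sections of $\NN_i$ have diameter less than $1/i$. Since $F_i$ is closed and is single-valued on the invariant graph of its scheme, we may also require that every map with graph in $\NN_i$ sends a point of $U_i$ into $U_i'$ at a positive time divisible by $k_i$.

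The closed set $\bigcap_i\NN_i$ has exactly one point in each vertical section. It is therefore the graph of a continuous map, which has the required properties.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:factor}]
Both existence statements follow from Lemma~\ref{L:start} and Proposition~\ref{P:graph}. The converse is Proposition~\ref{P:obstr} with $Y=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Trivially (b) implies (a). Proposition~\ref{P:obstr}, with $Y=X$ and $\varphi$ the identity, shows that (a) implies (c).

Assume (c). If $X$ has no free arc, use Proposition~\ref{P:nofree}. Otherwise take $\varphi$ and $\psi$ from Theorem~\ref{T:factor}. The exact graph map $\psi\circ\varphi$ has the specification property by Theorem~\ref{T:known}(a), and $\varphi$ semiconjugates it to $\varphi\circ\psi:X\to X$. So $\varphi\circ\psi$ is exact, has specification, and has no larger entropy. This proves (b) and the last assertion.
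\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mixing}]
By Theorem~\ref{T:exact} we may assume that $X$ has a free arc and is not almost totally regular. Then $X$ is not a circle. It has a nonempty open set with only countably many local separating points, and this set contains no free arc. Proposition~\ref{P:mixed} gives totally transitive maps with arbitrarily small entropy. By Theorem~\ref{T:known}(c) they are mixing and have dense periodic points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
Necessity is contained in Theorem~\ref{T:known}(c). On the circle take an irrational rotation. If there is no free arc, use Proposition~\ref{P:zero} and the variational principle.
\end{proof}

\end{document}
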